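\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\sm}{\smallsetminus}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}

\begin{document}

\title[Constructibility of holonomic sheaves]
{Constructibility of holonomic \'etale sheaves by linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abbes and Saito that a holonomic
\'etale sheaf on a smooth scheme of finite type over a field is
constructible. It rests on a dimension count for linear projections and
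on the base change and finiteness theorems for proper morphisms. The Radon
transform, the existence of the singular support and Beilinson's theorem
on its dimension are not used.
\end{abstract}

\maketitle

Kashiwara \cite{Kas} showed that the solution complex of a holonomic
${\mathcal D}$-module is constructible. For \'etale sheaves on a smooth
scheme $X$ over a field, Beilinson \cite{SS} defined what it means to be
micro supported on a closed conical subset $C\subset T^*X$, and proved that
for a constructible sheaf one can take $\dim C\leqq\dim X$. Abbes and Saito
call a sheaf holonomic if it has finite stalks and is micro supported on
such a subset, and they prove that it is then constructible
\cite[Theorem 6.3]{AS}.

Their proof shows that the restriction of a holonomic sheaf $\cF$ to the
closed subset $Z$ where it is not yet known to be constructible is again
holonomic, after shrinking so that $Z$ is smooth. This step uses Beilinson's
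theorem, applied to the extension by zero of $\cF|_{X\sm Z}$. It also uses
the existence of the singular support for sheaves that may not be
constructible, which they establish by the Radon transform. The singular
support is needed once more to reduce to a perfect base field.

In the proof given here, $\cF$ and $C$ stay fixed and only $Z$ shrinks.
Suppose that $X$ is affine and that $\dim Z=d$. A general linear projection
$f\colon X\to\bA^d$ is finite on $Z$, and the bound on $\dim C$ makes it
locally acyclic relatively to $\cF$ over a dense open subset. The complex
$Rf_!(\cF|_{X\sm Z})$ is constructible, hence generically locally constant.
These two facts force $f_*(\cF|_Z)$ to be generically locally constant, so
that $Z$ can be replaced by a subset of smaller dimension. The argument
works directly over any field, and it needs the finiteness of the stalks
only at closed points. The results on \'etale cohomology that it uses all
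come from \cite{SGA4}. In particular, it does not use Deligne's generic
local acyclicity theorem \cite[Th\'eor\`eme 2.13]{TF}, on which both
\cite{SS} and \cite{AS} depend.

From \cite{AS} we keep the idea of an induction that removes the part
already known to be constructible, and the use of specialization maps to
detect local constancy. The method of taking a general projection and
controlling vanishing cycles at finitely many points by the cohomology of a
compactification is due to Deligne \cite{TF}; see also
\cite[Section 3]{SS}. A statement close to our Proposition \ref{prkey}
appears in \cite[Section 4]{HS}. There, local acyclicity is assumed outside
a closed subscheme finite over the base and is deduced along it. We assume
it along the subscheme, and assume none elsewhere.

The article has three sections. Section 1 contains the geometry of general
linear projections and involves no sheaves. In Section 2, we state the
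results quoted from \cite{SGA4} and prove the proposition on specialization
maps. In Section 3, we recall the definition of holonomicity and prove the
theorem.

\section{Linear projections}

Let $k$ be a field. For a smooth scheme $X$ over $k$, a closed subset of the
cotangent bundle $T^*X$ is called conical if scalar multiplication by
${\mathbf G}_m$ preserves it.

\begin{df}\label{dfC}
(\cite[1.2]{SS}, \cite[Definition 3.1]{AS})
Let $X$, $W$ and $Y$ be smooth schemes over $k$ and let $C\subset T^*X$ be a
closed conical subset.

1. A morphism $f\colon X\to Y$ is {\em $C$-acyclic} if there is no geometric
point $x$ of $X$ with a nonzero covector $\xi\in T^*_{f(x)}Y$ such that
$f^*\xi\in C_x$.

2. A pair of morphisms $h\colon W\to X$ and $f\colon W\to Y$ is
{\em $C$-acyclic} if, at every geometric point $w$ of $W$, the equation
$h^*\eta=f^*\xi$ with $\eta\in C_{h(w)}$ and $\xi\in T^*_{f(w)}Y$ implies
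$\eta=0$ and $\xi=0$.
\end{df}

If $h$ is \'etale, the condition in 2 says that $f$ is acyclic in the sense
of 1 for the pull-back of $C$ to $T^*W=T^*X\times_XW$.

Fix integers $N\geqq 1$ and $d\geqq 0$, and let $M=\bA^{dN}_k$ be the space
of linear maps $\bA^N\to\bA^d$. For an extension $k'$ of $k$, we regard a
point $a\in M(k')$ as a morphism $\bA^N_{k'}\to\bA^d_{k'}$. The first part
of the next lemma is Noether normalization. The second is a Bertini type
statement, and it is the only place where $\dim C$ enters.

\begin{lm}\label{lmproj}
{\rm 1.} Let $Z\subset\bA^N_k$ be a closed subscheme of dimension
$\leqq d$. There is a dense open subset $M_1\subset M$ such that, for every
extension $k'$ and every $a\in M_1(k')$, the restriction of $a$ to $Z_{k'}$
is finite.

{\rm 2.} Let $X\subset\bA^N_k$ be a smooth closed subscheme of pure
dimension $n$ and let $C\subset T^*X$ be a closed conical subset of
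dimension $\leqq n$. There is a dense open subset $M_2\subset M$ such that,
for every extension $k'$ and every $a\in M_2(k')$, the restriction
$X_{k'}\to\bA^d_{k'}$ of $a$ is $C_{k'}$-acyclic over a dense open subset of
$\bA^d_{k'}$.
\end{lm}

\begin{proof}
1. Let $\overline Z\subset\bP^N$ be the closure of $Z$. Its part at infinity
$Z_\infty\subset\bP^{N-1}$ has dimension $<d$. The closed subset
$\{(a,z)\mid a(z)=0\}$ of $M\times Z_\infty$ is a vector bundle of rank
$dN-d$ over $Z_\infty$, so its dimension is less than $dN=\dim M$. Let $M_1$
be the complement of its image in $M$. For $a\in M_1(k')$, the morphism
$Z_{k'}\to\bA^d_{k'}$ extends to a morphism
$\overline Z_{k'}\to\bP^d_{k'}$ for which the inverse image of $\bA^d_{k'}$
is $Z_{k'}$. It is therefore proper and affine, hence finite.

2. Let $L\simeq\bA^d\sm\{0\}$ be the scheme of nonzero linear forms on
$\bA^d$, and consider the morphism
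\[
\varphi\colon M\times X\times L\to T^*X,\qquad
(a,x,\xi)\mapsto d(\xi\circ a|_X)_x .
\]
For fixed $(x,\xi)$, this is a linear map $M\to T^*_xX$. It is surjective,
because $\xi\circ a$ runs through all the linear forms on $\bA^N$. Thus
$\varphi$ is a surjection $M\times X\times L\to T^*X\times L$ of vector
bundles over $X\times L$, followed by the first projection. Hence it is
smooth of relative dimension $dN-n+d$, and $\Sigma=\varphi^{-1}(C)$
satisfies
\begin{equation}\label{eqdim}
\dim\Sigma\leqq dN+d=\dim(M\times\bA^d).
\end{equation}

Since $C$ is conical, the fibers of
\[
\pi\colon\Sigma\to M\times\bA^d,\qquad (a,x,\xi)\mapsto(a,a(x))
\]
are stable under scaling $\xi$. So every nonempty fiber has dimension
$\geqq 1$, and by (\ref{eqdim}) the generic fiber is empty. Consequently,
there is a dense open subset $\Omega\subset M\times\bA^d$ disjoint from the
image of $\pi$. Let $M_2$ be the image of $\Omega$ in $M$, which is open and
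dense. For $a\in M_2(k')$, the fiber $\Omega_a$ is a dense open subset of
$\bA^d_{k'}$. By the definition of $\Sigma$, the restriction of $a$ to
$X_{k'}$ is $C_{k'}$-acyclic over $\Omega_a$.
\end{proof}

\section{Local acyclicity and specialization}

Let $\Lambda$ be a finite commutative ring. In \cite{AS}, it is a field
whose characteristic is invertible in $k$, but we will not need this. As in
\cite{AS}, a {\em sheaf} on a scheme $X$ means an object of
$D^+(X,\Lambda)$. An \'etale sheaf in the ordinary sense will be called a
$\Lambda$-module. A sheaf $\cF$ is {\em locally constant} if all the
$\cH^q\cF$ are. It is {\em constructible} if all the $\cH^q\cF$ are
constructible and only finitely many are nonzero. A stalk $\cF_x$ is
{\em finite} if $\bigoplus_q\cH^q\cF_x$ is finite. On a noetherian scheme,
constructibility can be checked on a finite partition into locally closed
subsets, or on a finite family of \'etale morphisms that covers the scheme.

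For a geometric point $s$ of a scheme $Y$, let $Y_{(s)}$ be the strict
localization. A geometric point $t\to Y_{(s)}$ defines, for every sheaf
$\cG$ on $Y$, a {\em specialization map}
$\cG_s=R\Gamma(Y_{(s)},\cG)\to\cG_t$.

\begin{df}\label{dfla}
Let $f\colon X\to Y$ be a morphism of schemes, $\cF$ a sheaf on $X$, and $x$
a geometric point of $X$ with image $s$ in $Y$. We call $f$
{\em $\cF$-acyclic at $x$} if
\[
\cF_x\to R\Gamma(X_{(x)}\times_{Y_{(s)}}t,\cF)
\]
is an isomorphism for every geometric point $t\to Y_{(s)}$. If this holds at
every $x$, we call $f$ {\em $\cF$-acyclic}, or locally acyclic relatively to
$\cF$.
\end{df}

Besides the usual description of the stalks of direct images
\cite[VIII]{SGA4}, we use the following classical results.

\begin{thm}\label{thmSGA}
Let $Y$ be a noetherian scheme, $p\colon P\to Y$ a proper morphism and $\cK$
a sheaf on $P$.

{\rm 1. (\cite[XII, 5.1]{SGA4})}
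The formation of $Rp_*\cK$ commutes with base change. In particular,
$(Rp_*\cK)_t=R\Gamma(P_t,\cK)$ for every geometric point $t$ of $Y$.

{\rm 2. (\cite[XIV, 1.1 and X, 4.3]{SGA4})}
If $\cK$ is constructible, then so is $Rp_*\cK$.

{\rm 3. (\cite[IX, 2.13 (i)]{SGA4})}
A $\Lambda$-module on $Y$ with finite stalks and bijective specialization
maps is locally constant, and hence constructible.

{\rm 4. (\cite[IX, 2.9]{SGA4})}
Every quotient of a constructible $\Lambda$-module on $Y$ is constructible.
\end{thm}

No finiteness condition is imposed on $\cK$ in the next proposition.

\begin{pr}\label{prkey}
Let $p\colon P\to Y$ be a proper morphism of noetherian schemes and let
$i\colon Z\to P$ be a closed immersion such that $g=p\circ i$ is finite. Let
$u\colon P\sm Z\to P$ be the open immersion of the complement. Let $\cK$ be
a sheaf on $P$ satisfying the following conditions:

{\rm (1)} $p$ is $\cK$-acyclic at every geometric point of $Z$.

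{\rm (2)} $Rp_*u_!u^*\cK$ is locally constant.

\noindent
Then all the specialization maps of $g_*i^*\cK$ are isomorphisms.
\end{pr}

\begin{proof}
Fix a geometric point $t\to Y_{(s)}$. By Theorem \ref{thmSGA}.1, we may
replace $Y$ by $Y_{(s)}$. Let $j\colon P_t\to P$ be the projection, and for
a sheaf $\cG$ on $P$ put
\[
\Phi\cG={\rm Cone}(\cG\to Rj_*j^*\cG).
\]
We compute $Rj_*$ with the Godement resolution. Then $\Phi$ is an exact
functor on bounded below complexes, and it induces a triangulated functor on
$D^+(P,\Lambda)$. By Theorem \ref{thmSGA}.1, we have
\begin{equation}\label{eqglobal}
R\Gamma(P,\Phi\cG)=
{\rm Cone}\bigl((Rp_*\cG)_s\to(Rp_*\cG)_t\bigr).
\end{equation}
Since $Rp_*i_*i^*\cK=g_*i^*\cK$, we have to show that the target of
\[
\alpha\colon R\Gamma(P,\Phi\cK)\to R\Gamma(P,\Phi i_*i^*\cK)
\]
is zero. We prove that $\alpha$ is an isomorphism and that $\alpha=0$.

By (2) and (\ref{eqglobal}), we have $R\Gamma(P,\Phi u_!u^*\cK)=0$. The
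distinguished triangle $u_!u^*\cK\to\cK\to i_*i^*\cK\to$ then shows that
$\alpha$ is an isomorphism.

On the other hand, $\Phi i_*i^*\cK$ vanishes outside $Z$. So
$\Phi\cK\to\Phi i_*i^*\cK$ factors through $i_*i^*\Phi\cK$, and $\alpha$
factors through $R\Gamma(Z,i^*\Phi\cK)$. Being finite over the strictly
local scheme $Y$, the scheme $Z$ is a finite disjoint union of strictly
local schemes whose closed points $z$ lie above $s$. Hence
\[
R\Gamma(Z,i^*\Phi\cK)=\bigoplus_z(\Phi\cK)_z
=\bigoplus_z{\rm Cone}\bigl(\cK_z\to
R\Gamma(P_{(z)}\times_Yt,\cK)\bigr).
\]
This is zero by (1), and so $\alpha=0$.
\end{proof}

\section{Constructibility of holonomic sheaves}

\begin{df}\label{dfhol}
(\cite[Definitions 4.4 and 6.1]{AS})
Let $\cF$ be a sheaf on a smooth scheme $X$ over a field $k$.

1. $\cF$ is {\em micro supported} on a closed conical subset
$C\subset T^*X$ if $f$ is $h^*\cF$-acyclic whenever $(h,f)$ is a $C$-acyclic
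pair.

2. $\cF$ is {\em holonomic} if all its stalks are finite and it is micro
supported on some $C$ with $\dim C\leqq\dim X$.
\end{df}

As usual, the inequality $\dim C\leqq\dim X$ is understood on each connected
component of $X$. The singular support $SS\cF$ is by definition the smallest
$C$ on which $\cF$ is micro supported, so the following theorem also covers
the formulation with the hypothesis $\dim SS\cF\leqq\dim X$.

\begin{thm}\label{thmhol}
Let $X$ be a smooth scheme of finite type over a field $k$ and let $\cF$ be
a sheaf on $X$. Assume that $\cF$ is micro supported on a closed conical
subset $C\subset T^*X$ with $\dim C\leqq\dim X$, and that its stalks at the
geometric points above closed points are finite. Then $\cF$ is
constructible. In particular, every holonomic sheaf on $X$ is constructible.
\end{thm}

\begin{proof}
The hypotheses pass to open subschemes. So we may assume that $X$ is a
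connected closed subscheme of $\bA^N_k$, of dimension $n$. We show by
descending induction on $d=n,n-1,\ldots,-1$ that $\cF$ is constructible
outside a closed subset $Z\subset X$ of dimension $\leqq d$. For $d=n$ we
take $Z=X$, and the case $d=-1$, where $Z$ is empty, is the theorem. Let
$d\geqq 0$ and suppose that such a $Z$ is given, with its reduced structure.

First, we choose a projection. Let $M_1$ and $M_2$ be as in Lemma
\ref{lmproj}. A separable closure of $k$ is infinite, so the dense open
subset $M_1\cap M_2$ of the affine space $M$ has a point $a$ with values in
a finite separable extension $k'$ of $k$. Put $X'=X_{k'}$, $Z'=Z_{k'}$ and
$Y=\bA^d_{k'}$. Let $h\colon X'\to X$ be the projection and put
$\cF'=h^*\cF$. The restriction $f\colon X'\to Y$ of $a$ induces a finite
morphism $g\colon Z'\to Y$, and it is $C_{k'}$-acyclic over a dense open
subset $V\subset Y$. Since $k'$ is \'etale over $k$, the schemes $X'$ and
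$Y$ are smooth over $k$, with the same cotangent bundles as over $k'$, and
$h$ is \'etale. Thus $X\gets f^{-1}(V)\to V$ is a $C$-acyclic pair. It
follows that $f$ is $\cF'$-acyclic over $V$.

Next, we compactify $f$. Embed $X'$ as a closed subscheme of $\bA^N_Y$ by
the graph of $f$, and let $p\colon P\to Y$ be its closure in $\bP^N_Y$. Then
$X'$ is open in $P$, and $Z'$ is closed in $P$ because it is finite over
$Y$. Let $\cK$ be the extension by zero of $\cF'$ to $P$, and let
$u\colon P\sm Z'\to P$ be the open immersion. The sheaf $u_!u^*\cK$ is the
extension by zero of $\cF'|_{X'\sm Z'}$, so it is constructible by the
induction hypothesis. By Theorem \ref{thmSGA}.2, after shrinking $V$, we may
assume that $Rp_*u_!u^*\cK$ is locally constant on $V$. Proposition
\ref{prkey} now applies over $V$. It shows that the specialization maps of
$\cG=g_*(\cF'|_{Z'})$ on $V$ are isomorphisms.

Since $V$ is irreducible, all the stalks of $\cG|_V$ are isomorphic to the
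geometric generic stalk. The stalk above a closed point of $V$ is finite,
being a finite direct sum of stalks of $\cF$ above closed points. Hence
$\cG|_V$ is bounded with finite stalks, and it is constructible by Theorem
\ref{thmSGA}.3. As $g$ is finite, the adjunction morphism
\[
g^*\cH^q\cG=g^*g_*\cH^q(\cF'|_{Z'})\to\cH^q(\cF'|_{Z'})
\]
is surjective for every $q$. By Theorem \ref{thmSGA}.4, the restriction of
$\cF'$ to $g^{-1}(V)$ is constructible.

Therefore $\cF'$ is constructible outside the closed subset
$Z''=g^{-1}(Y\sm V)$, and $\dim Z''<d$ because $g$ is finite. Since $h$ is
finite, \'etale and surjective, $h(Z'')$ is closed of dimension $<d$ and
$\cF$ is constructible outside it. This completes the induction.
\end{proof}

The case of singular schemes follows at once. In the terminology of
\cite[Definition 6.5]{AS}, the hypothesis of the corollary below says that
$\cF$ is holonomic.

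\begin{cor}\label{corsing}
Let $\cF$ be a sheaf on a scheme $X$ of finite type over a field $k$.
Suppose that there are an \'etale covering $(U_j\to X)$ and closed
immersions $i_j\colon U_j\to Q_j$ into smooth schemes over $k$ such that
every $i_{j*}(\cF|_{U_j})$ is holonomic. Then $\cF$ is constructible.
\end{cor}

\begin{proof}
After refining the covering, we may assume that there are finitely many
$Q_j$ and that they are affine. By Theorem \ref{thmhol}, each
$i_{j*}(\cF|_{U_j})$ is constructible. Hence so is its pull-back
$\cF|_{U_j}$ by $i_j$, and so is $\cF$.
\end{proof}

\end{document}
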